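\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\bA}{\mathbf A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
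\newcommand{\ve}{\varepsilon}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\oW}{\overline{W}}
\newcommand{\wt}{\mathsf w}

\title[Averaged dynamical Chowla in the full range]
{Averaged dynamical generalizations of Chowla's conjecture in the full range of shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chowla's conjecture is known on average over the shifts along the integers, the primes and prime tuples. Wang and Yi recently extended these three results to uniquely ergodic systems, averaging one shift over $H\ge\log N$ values in the first case and over $H\ge\exp(\sqrt{\log N})$ values in the other two. In this article, we prove that all three theorems hold as soon as $H\to\infty$, a condition that cannot be removed. We also prove that the number of exceptional shifts in a fixed range is bounded independently of the range. Both statements follow from an independence theorem for the prime Omega function in total variation. That theorem gives the conjecture of Charamaras and Richter, of every order and also along prime tuples, for almost all shifts in any growing range.
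\end{abstract}

\maketitle

\section{Introduction and main results}

For a positive integer $n$, let $\Omega(n)$ count the prime factors of $n$ with multiplicity, and put $\lambda(n)=(-1)^{\Omega(n)}$. The letter $p$ is reserved for primes, $\pi(N)$ is the number of primes up to $N$, and $\Lambda$ is the von Mangoldt function, with $\Lambda(n)=0$ for $n\le0$. Chowla's conjecture \cite{Chowla} of 1965 asserts that
\begin{equation}\label{eq:chowla}
 \sum_{n\le N}\lambda(n+h_1)\cdots\lambda(n+h_k)=o(N)
\end{equation}
for distinct positive integers $h_1,\dots,h_k$. The case $k=1$ is a form of the prime number theorem, and the case $k=2$ was settled in 2026 by OpenAI \cite{OAI1}. For general $k$, Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT} showed in 2015 that \eqref{eq:chowla} holds for almost all shifts up to $H$ whenever $H\to\infty$.

In 2022, Lichtman \cite{Li1} obtained such an averaged statement along the primes when $\log H/\log\log N\to\infty$. Lichtman and Ter\"av\"ainen \cite{LT} treated prime $\ell$-tuples in the range $H\ge(\log N)^{\ell+\ve}$. For a single factor at a fixed shift of the primes, cancellation was proved in 2026 by L\"u, Wang and Wu \cite{LWW}, and refined by Lichtman \cite{Li2} and Hughes \cite{Hughes}.

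Suppose that $T$ is a continuous self-map of a compact metric space $X$ with exactly one invariant Borel probability measure $\nu$, so that $(X,\nu,T)$ is uniquely ergodic. Write $\nu(f)=\int_Xf\,d\nu$. Bergelson and Richter \cite{BR} proved that the mean of $f(T^{\Omega(n)}x)$ over $n\le N$ tends to $\nu(f)$ for all $f\in C(X)$ and $x\in X$. Wang and Yi \cite{WY1} combined this theorem with the three averaged results above.

We keep their notation. Let $[H]=\{1,\dots,H\}$, let $\E_{h\in\cH}$ denote the average over a finite set $\cH$, and write $\bh=(h_1,\bh')\in\N^k$. Fix $\ell\ge0$ and a tuple $\ba=(a_1,\dots,a_\ell)$ of distinct integers, and put
\[
 S_{\bh}(n)=\sum_{j=1}^k\Omega(n+h_j),\qquad
 w_{\ba}(n)=\prod_{i=1}^{\ell}\Lambda(n+a_i),\qquad
 C_{\ba}(N)=\frac1N\sum_{n\le N}w_{\ba}(n).
\]
The three averages are
\begin{gather*}
 A^{\rm int}_{N,\bh}f(x)=\frac1N\sum_{n\le N}f(T^{S_{\bh}(n)}x),\qquad
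 A^{\rm pr}_{N,\bh}f(x)=\frac1{\pi(N)}\sum_{p\le N}f(T^{S_{\bh}(p)}x),\\
 A^{\rm wt}_{N,\bh}f(x)=\frac1N\sum_{n\le N}w_{\ba}(n)f(T^{S_{\bh}(n)}x).
\end{gather*}
Their masses are $m_N^{\rm int}=m_N^{\rm pr}=1$ and $m_N^{\rm wt}=C_{\ba}(N)$. We set $\ell=0$ in the first case and $\ell=1$, $a_1=0$ in the second. For $\star\in\{{\rm int},{\rm pr},{\rm wt}\}$, let
\[
 \mathcal E^\star_N(f;\bh)=\sup_{x\in X}\big|A^\star_{N,\bh}f(x)-m_N^\star\nu(f)\big|.
\]
Theorems 1.1--1.3 of \cite{WY1} state that
\begin{equation}\label{eq:main}
 \lim_{N\to\infty}\ \sup_{H_0(N)\le H\le N}\ \sup_{\bh'\in[N]^{k-1}}
 \E_{h_1\in[H]}\,\mathcal E^\star_N(f;h_1,\bh')=0
\end{equation}
with $H_0(N)=\log N$ for the integers and $H_0(N)=\exp(\sqrt{\log N})$ in the other two cases. It is remarked there that the method reaches $\exp((\log\log N)^{1/2+\ve})$ and $\exp((\log\log N)^{4+\ve})$, respectively. Our first result removes every condition on the rate of growth.

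\begin{theorem}\label{thm:range}
Fix $k\ge1$, a uniquely ergodic system $(X,\nu,T)$ and $f\in C(X)$. Then \eqref{eq:main} holds for each $\star\in\{{\rm int},{\rm pr},{\rm wt}\}$ and every function $H_0(N)\le N$ that tends to infinity.
\end{theorem}

This range is best possible. For $k\ge2$, take the rotation on $k$ points, $f(x)=e^{2\pi ix/k}$ and $\bh'=(1,\dots,1)$. The term $h_1=1$ alone contributes $m_N^\star/H$ to the average in \eqref{eq:main}. Thus exceptional shifts do occur. The next theorem shows that there are only boundedly many of them.

\begin{theorem}\label{thm:bounded}
There is a constant $C=C(k,\ba)$ with the following property. Let $(X,\nu,T)$ be uniquely ergodic, let $f\in C(X)$ with $|f|\le1$, and fix $0<\ve\le1/2$ and $H\ge1$. For all sufficiently large $N$, all $\bh'\in[N]^{k-1}$ and each $\star$,
\[
 \#\{h_1\in[H]:\mathcal E^\star_N(f;h_1,\bh')>\ve\}
 \le C\ve^{-2}(\log(1/\ve))^{2k+2\ell}.
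\]
\end{theorem}

The bound depends neither on $H$ nor on the system. Both theorems come from a statement about the joint distribution of the numbers $\Omega(n+h_j)$. Put $\opi_N(r)=N^{-1}\#\{n\le N:\Omega(n)=r\}$ and
\[
 \delta_N(\bh)=\sum_{r_1,\dots,r_k\ge0}\bigg|\frac1N\sum_{n\le N}w_{\ba}(n)
 \big(\one_{\Omega(n+h_1)=r_1}-\opi_N(r_1)\big)\prod_{j=2}^k\one_{\Omega(n+h_j)=r_j}\bigg|.
\]
This quantity is small when, under the weight $w_{\ba}$, the number $\Omega(n+h_1)$ has nearly the law $\opi_N$ and is nearly independent of the other $\Omega(n+h_j)$.

\begin{theorem}\label{thm:indep}
Fix $k\ge1$, $\ell\ge0$ and $\ba$.
\begin{enumerate}
\item[(i)] If $H=H(N)\to\infty$ and $H\le N$, then $\E_{h_1\in[H]}\,\delta_N(h_1,\bh')\to0$ uniformly for $\bh'\in[N]^{k-1}$.
\item[(ii)] Fix $0<\ve\le1/2$ and $H\ge1$. For all sufficiently large $N$ and all $\bh'\in[N]^{k-1}$,
\[
 \#\{h_1\in[H]:\delta_N(h_1,\bh')>\ve\}\ll_{k,\ba}\ve^{-2}(\log(1/\ve))^{2k+2\ell}.
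\]
\end{enumerate}
\end{theorem}

Charamaras and Richter \cite{CR} conjectured that the values of $\Omega$ at $k$ consecutive integers are asymptotically independent in total variation. Wang and Yi \cite{WY2} proved the case $k=2$. For general $k$, define
\[
 \Delta_N(\bh)=\sum_{r_1,\dots,r_k\ge0}\bigg|\frac1N\sum_{n\le N}w_{\ba}(n)
 \prod_{j=1}^k\one_{\Omega(n+h_j)=r_j}-C_{\ba}(N)\prod_{j=1}^k\opi_N(r_j)\bigg|.
\]

\begin{corollary}\label{cor:CR}
If $H=H(N)\to\infty$ and $H\le N$, then $\E_{\bh\in[H]^k}\Delta_N(\bh)\to0$. If $\ve>0$ and $H$ are fixed and $N$ is sufficiently large, then $\Delta_N(\bh)\le\ve$ for all but $O_{k,\ba,\ve}(H^{k-1})$ tuples $\bh\in[H]^k$.
\end{corollary}

For $k\ge2$ the order $H^{k-1}$ is already attained by the tuples with a repeated entry. We do not prove that every tuple of distinct shifts is good, which would include Chowla's conjecture; see Section~\ref{sec:problems}.

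The method of \cite{WY1} needs a saving of a power of $\log\log N$ in certain Fourier coefficients, and a very short average over $h_1$ does not supply one. We argue differently. After the Cauchy--Schwarz inequality, we majorize the prime weight and the conditions on $\Omega(n+h_j)$, $j\ge2$, by sieve weights. We then show that a two-point correlation of functions of $\Omega$ is almost unchanged when such a weight is replaced by its mean (Proposition~\ref{prop:key}). This removes the sieve one range of primes at a time. A periodic weight remains, to which the two-point theorem of \cite{WY2} applies. That theorem rests on \cite{OAI1}, and it is the only result we quote from a recent preprint.

The proof of Proposition~\ref{prop:key} uses a Cauchy--Schwarz step in the tradition of K\'atai \cite{Katai} and Bourgain, Sarnak and Ziegler \cite{BSZ}. In this step a cofactor of $n$ and a divisor of $n+t$ are held fixed together, so that the new shift is small. We take this device from OpenAI's work on the joint Dickman law \cite{OAI2}. Here we iterate it, until the integers that occur have so many prime factors that their scarcity outweighs all logarithmic losses. The divisors needed for the iteration are found by the method of Maier and Tenenbaum \cite{MT}, in the random set language of Ford, Green and Koukoulopoulos \cite{FGK}.

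Section~\ref{sec:prelim} collects the quoted results, and Section~\ref{sec:subset} treats subset sums. Proposition~\ref{prop:key} is proved in Section~\ref{sec:key} and applied in Section~\ref{sec:indep}. The main results are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:problems} states what is left unproved.

\section{Preliminaries}\label{sec:prelim}

We write $L=\log\log N$. As usual, $v_p$ is the $p$-adic valuation, $\omega(n)$ is the number of distinct prime factors of $n$, and $\tau(n)$ is the number of its divisors.

\subsection{The distribution of the prime Omega function}

By the Sathe--Selberg theorem \cite[Section 7.4]{MV},
\[
 \opi_{N'}(r)=\frac{1+o(1)}{\sqrt{2\pi L}}\exp\Big(-\frac{(r-L)^2}{2L}\Big)
\]
uniformly for $\sqrt N\le N'\le N^2$ and $r-L=O(\sqrt L)$. Since $\opi_{N'}$ is a probability measure, it follows in the same range of $N'$ that
\begin{equation}\label{eq:tv}
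 \sum_r|\opi_{N'}(r)-\opi_N(r)|=o(1),\qquad
 \sum_{r\in\Z}|\opi_N(r+1)-\opi_N(r)|=o(1).
\end{equation}
The following uniform version of the Bergelson--Richter theorem is known; see \cite[Remark 1.3]{BR} and \cite[Section 6]{WY1}.

\begin{lemma}\label{lem:BR}
If $(X,\nu,T)$ is uniquely ergodic and $f\in C(X)$, then $\sum_r\opi_N(r)f(T^rx)\to\nu(f)$ uniformly in $x\in X$.
\end{lemma}

\begin{proof}
For fixed $J$, replacing $f$ by $f_J=J^{-1}\sum_{0\le j<J}f\circ T^j$ changes the sum by $o(1)$, by \eqref{eq:tv}. Unique ergodicity implies that $f_J\to\nu(f)$ uniformly as $J\to\infty$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.2]{WY2}}]\label{thm:WY}
Fix positive integers $\alpha_1,\alpha_2,\beta_1,\beta_2$ with $\alpha_1\beta_2\ne\alpha_2\beta_1$. Uniformly for $F:\Z_{\ge0}^2\to\C$ with $|F|\le1$,
\[
 \frac1N\sum_{n\le N}F\big(\Omega(\alpha_1n+\beta_1),\Omega(\alpha_2n+\beta_2)\big)
 =\sum_{r,r'}\opi_N(r)\opi_N(r')F(r,r')+o(1).
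\]
\end{theorem}

\begin{lemma}\label{lem:two}
Fix $q,t\ge1$. Let $|\psi|,|\psi'|\le1$ and $\sum_r\opi_N(r)\psi(r)=0$. Uniformly in $\psi,\psi'$, in $b$, and in intervals $I\subset[1,4N]$,
\[
 \sum_{n\in I,\ n\equiv b\ (\mathrm{mod}\ q)}\psi(\Omega(n))\psi'(\Omega(n+t))=o(N).
\]
\end{lemma}

\begin{proof}
Take $1\le b\le q$. Up to $O(1)$, the sum is a difference of two sums over $n=qm+b$ with $1\le m\le N'$, where $N'\le4N$. If $N'<\sqrt N$, use the trivial bound. Otherwise apply Theorem~\ref{thm:WY} and \eqref{eq:tv}.
\end{proof}

\subsection{Sieve estimates}

We use the fundamental lemma \cite[Fundamental Lemma 6.3]{IK} in two standard forms.

\begin{lemma}\label{lem:FL}
Let $z,u\ge2$.
\begin{enumerate}
\item[(i)] Remove $\varrho(p)\le J$ residue classes modulo each prime $p\le z$ from the integers in an interval of length $x$. The number of remaining integers is
\[
 (1+O_J(e^{-u}))\,x\prod_{p\le z}\Big(1-\frac{\varrho(p)}p\Big)+O_J(z^{2u}).
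\]
\item[(ii)] Let $\cQ$ be a set of primes up to $z$. There are numbers $\lambda_d\in[-1,1]$, supported on squarefree $d\le z^u$ composed of primes in $\cQ$, such that $\lambda_1=1$ and, for every $m\ge1$,
\[
 \sum_{d\mid m}\lambda_d\ge0,\qquad
 0\le\sum_{(d,m)=1}\frac{\lambda_d}d\le(1+O(e^{-u}))\prod_{p\in\cQ,\ p\nmid m}\Big(1-\frac1p\Big).
\]
\end{enumerate}
\end{lemma}

Now let $2\le z\le\exp((\log N)^{1/3})$, and write $m^\flat=\prod_{p\le z}p^{v_p(m)}$. Put
\[
 N_1=\exp((\log N)^{2/3}),\qquad \ve_N=\exp(-(\log N)^{1/4}).
\]
By \cite[Theorem 07]{HT}, for $x\ge N_1$ and an absolute constant $c>0$,
\begin{equation}\label{eq:smooth}
 \#\{m\le x:m^\flat>N_1\}\ll x\exp(-c\log N_1/\log z)\ll\ve_Nx.
\end{equation}

\begin{lemma}\label{lem:kub}
The following hold, with constants depending only on the number of linear forms involved.
\begin{enumerate}
\item[(i)] Consider boundedly many forms $(Z+\rho)/d$, where $\rho\in\mathbb Q$ and $d$ is a ratio of $z$-smooth positive integers. Let $\cX$ be the set of integers $Z$ in a bounded interval at which every form is an integer with no prime factor up to $z$. If $q$ has no prime factor up to $z$, then each class modulo $q$ contains $(1+O(\ve_N))|\cX|/q+O(N^{1/2})$ elements of $\cX$.
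\item[(ii)] Let $I$ be an interval with $I+u_i\subset[1,4N]$ for $i\le s$, where $u_i\in\Z$. Let $F(n)$ be a function of $((n+u_i)^\flat)_{i\le s}$ with $|F|\le1$. If $\mathbf n$ is Haar distributed in $\prod_{p\le z}\Z_p$, then
\[
 \sum_{n\in I}F(n)=|I|\,\E F(\mathbf n)+O(\ve_NN).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may suppose that $\cX$ is nonempty. The integrality conditions define a progression $Z=Z_0+Qx$ with $z$-smooth $Q$. The other conditions remove boundedly many classes of $x$ modulo each $p\le z$. Restricting to a class modulo $q$ divides the length of the progression by $q$ and preserves the numbers of removed classes. Apply Lemma~\ref{lem:FL}(i) to both progressions with $z^u=N^{1/4}$.

(ii) There are $N^{o(1)}$ ways to prescribe values $(n+u_i)^\flat\le N_1$. Each defines a set $\cX$ as in (i), and the main term for $|\cX|$ is $|I|$ times the corresponding Haar probability. The other values contribute $O(\ve_NN)$ to both sides, by \eqref{eq:smooth} with $x=4N$ and with $x\to\infty$.
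\end{proof}

\section{A covering estimate for subset sums}\label{sec:subset}

For a finite set or multiset $A$ of integers, let $\Sigma(A)$ be the set of its subset sums, and let $A^+$ consist of its positive elements. In the application, $A$ records the logarithms of prime factors of $n$ and of $n+t$, with opposite signs.

\begin{proposition}\label{prop:cover}
There are an absolute constant $C_0\ge50$ and, for every large power of two $Y$, a family $\mathcal F(Y)$ of finite sets of positive integers, with the following properties.
\begin{enumerate}
\item[(a)] If $A_1,\dots,A_{10}\in\mathcal F(Y)$, then $\Sigma(A_1)+\dots+\Sigma(A_{10})$ contains every integer in $[14Y,16Y]$.
\item[(b)] Fix $r\ge1$, let $E$ be large and put $D=E^{C_0}$. Form a random set $\bA$ by including the integers $x$ with $E<|x|\le D$ independently, each with probability at least $0.99/|x|$. For some $\kappa=\kappa(r)>0$, both of the following hold with probability $1-O_r(E^{-\kappa})$.
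\begin{enumerate}
\item[(i)] $\Sigma(\bA)$ contains every integer in $[-E^2,E^2]$.
\item[(ii)] There is a power of two $Y\in[E^2,D]$ such that $\bA^+\in\mathcal F(Y)$ and, for each $0\le i<r$, some $x\in\bA$ satisfies $|x+15\cdot2^iY|\le Y/(5r)$.
\end{enumerate}
\end{enumerate}
\end{proposition}

Let $\Pi_1,\Pi_2$ be independent Poisson processes on the integers $E<|x|\le D$, with intensities $0.95/|x|$ and $0.04/|x|$. We may couple them with $\bA$ so that all their points lie in $\bA$. With probability $1-O(1/E)$, no point of $\Pi_1\cup\Pi_2$ is repeated. It therefore suffices to find the required elements and subset sums in this multiset.

Let $\mu_A$ be the law of the sum of a uniformly random subset of $A$. With $\widehat\mu(\theta)=\sum_x\mu(x)e^{2\pi ix\theta}$, put
\[
 I_q(A)=\int_0^1|\widehat{\mu_A}(\theta)|^q\,d\theta
 =\int_0^1\prod_{x\in A}|\cos\pi x\theta|^q\,d\theta .
\]
Let $v_0=\lceil\log E/\log2\rceil$, let $A_v$ consist of the points of $\Pi_1$ with $2^{v_0}<|x|\le2^v$, and define
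\[
 \Phi_v=(2^vI_2(A_v))^{1/4}+(2^vI_{10}(A_v^+))^{1/4}+2^{-v}\sum_{x\in A_v}|x|.
\]

\begin{lemma}\label{lem:drift}
There is an absolute constant $K\ge1$ with the following property. Call $v$ \emph{good} if $D^{1/3}\le2^v\le D^{2/3}$ and $\Phi_v\le K$, and let $G$ be the number of good $v$. For each fixed $\vartheta\in(0,1)$ we have $\E\vartheta^G\ll_\vartheta D^{-\kappa_1}$, where $\kappa_1>0$ depends only on $\vartheta$.
\end{lemma}

\begin{proof}
For even $q$, the function $|\widehat{\mu_A}|^q$ is the Fourier transform of a symmetric probability measure $\pi_A$ on $\Z$, and $I_q(A)=\pi_A(0)$. Adding a point $x$ gives
\[
 I_q(A\cup\{x\})=\sum_{|b|\le q/2}\beta_b\,\pi_A(bx),\qquad \beta_b=2^{-q}\binom q{q/2+b}.
\]
Condition on $A_v$ and on the number $n$ of points added in passing from $v$ to $v+1$. These points are independent, and each takes any given value with probability $O(2^{-v})$. So each of them replaces the expectation of $I_q$ by at most $\beta_0$ times that expectation plus $O(2^{-v})$. After all $n$ points, the expectation is at most $\beta_0^nI_q+O(2^{-v})$.

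For $I_2(A_v)$ we have $\beta_0=1/2$, and $n$ is Poisson with mean $(1.9+o(1))\log2$. For $I_{10}(A_v^+)$ we have $\beta_0=252/1024<1/4$, and the mean is $(0.95+o(1))\log2$. In the two cases $2^{1/4}\E\beta_0^{n/4}$ is at most
\[
 2^{1/4-1.9(1-2^{-1/4})+o(1)}\quad\text{and}\quad 2^{1/4-0.95(1-2^{-1/2})+o(1)}.
\]
Both numbers are less than $\rho=2^{-1/50}$. The last term of $\Phi_v$ is halved and then increased by at most the number of new points. Jensen's inequality and the subadditivity of $x^{1/4}$ now give
\begin{equation}\label{eq:drift}
 \E(\Phi_{v+1}\mid A_v)\le\rho\Phi_v+C
\end{equation}
with an absolute $C\ge1$. Since $\Phi_{v_0}=2^{1+v_0/4}$, we have $\E\Phi_v\ll1$ for $v\ge14v_0$, and in particular for $2^v\ge D^{1/3}$.

Take $K=2C/(1-\rho)$, and choose $b>0$ with $\vartheta(C+b)<b$. Then
\[
 \rho':=\sup_{\Phi\ge0}\ \vartheta^{\one_{\Phi\le K}}\,\frac{\rho\Phi+C+b}{\Phi+b}<1.
\]
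Let $G_v$ count the good indices below $v$. By \eqref{eq:drift}, the expectation of $\vartheta^{G_v}(\Phi_v+b)$ is multiplied by at most $\rho'$ at each step with $D^{1/3}\le2^v\le D^{2/3}$. There are $\gg\log D$ such steps, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We first prove (b)(i). Condition on $\Pi_1$ and fix an integer $|\xi|\le E^2$. If $v$ is good, then $\Sigma(A_v)\subset[-K2^v,K2^v]$, and Cauchy--Schwarz gives $|\Sigma(A_v)|\ge1/I_2(A_v)\ge2^v/K^4$. Hence $\xi-\Sigma(A_v)$ contains $\gg2^v$ integers $x$ with $2^v/(8K^4)\le|x|\le2K2^v$. Each $x$ lies in $O(1)$ of these ranges. So the sum of $1/|x|$ over all integers obtained in this way is $\gg G$. If $\Pi_2$ contains one of them, then $\xi$ is a subset sum. The conditional probability of failure is therefore at most $\vartheta^G$ for an absolute $\vartheta<1$. By Lemma~\ref{lem:drift}, some $\xi$ fails with probability $O(E^2D^{-\kappa_1})$. This is $O(1/E)$ when $C_0$ is large enough.

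Next we define $\mathcal F(Y)$. Fix an integer $v_1$ with $2^{v_1}\ge10K$, and put $K_1=2^{v_1}K^4$. Let $\sigma$ be the probability measure on the integers in $(Y,2Y]$ that is proportional to $1/x$. Let $\ve_1>0$ be a small absolute constant. We put $A$ in $\mathcal F(Y)$ if there are probability measures $\mu$ on $[0,Y/10]\cap\Z$ and $\sigma'$ on $\Z$ such that $\sigma'*\mu$ is supported on $\Sigma(A)$ and
\begin{equation}\label{eq:flex}
 \int_0^1|\widehat\mu|^{10}\le\frac{K_1}Y,\qquad
 \int_0^1|(\widehat{\sigma'}-\widehat\sigma)\widehat\mu|^{10}\le\frac{\ve_1}Y.
\end{equation}

Take ten such pairs $(\mu_i,\sigma_i')$. By Fourier inversion, telescoping and H\"older's inequality, the convolution of the ten measures $\sigma_i'*\mu_i$ differs pointwise from that of the ten measures $\sigma*\mu_i$ by at most $10\ve_1^{1/10}K_1^{9/10}/Y$. Now $\sigma^{*10}\gg1/Y$ on the integers of $[13Y,16Y]$, and $\mu_1*\dots*\mu_{10}$ is supported on $[0,Y]$. So the second convolution is $\gg1/Y$ on the integers of $[14Y,16Y]$. This proves (a) when $\ve_1$ is small.

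Finally we prove (b)(ii). Condition on $\Pi_1$, let $v$ be good, and take $Y=2^{v+v_1}$ and $\mu=\mu_{A_v^+}$. This measure has the required support and satisfies the first bound in \eqref{eq:flex}. Fix an integer $m\ge2^9K_1/\ve_1$. With probability $\gg1$, the process $\Pi_2$ has exactly $m$ points in $(Y,2Y]$. Given this event, the points are independent with law $\sigma$, and their empirical measure $\sigma'$ satisfies
\[
 \E|\widehat{\sigma'}(\theta)-\widehat\sigma(\theta)|^{10}
 \le2^8\,\E|\widehat{\sigma'}(\theta)-\widehat\sigma(\theta)|^2\le2^8/m.
\]
So the second bound in \eqref{eq:flex} holds with conditional probability at least $1/2$. Independently, $\Pi_2$ contains the required negative points with probability $\gg_r1$.

These events involve only the range $Y<|x|\le2^{r+4}Y$. They are thus independent for the good $v$ in one class modulo $r+4$, and some class contains at least $G/(r+4)$ good indices. All of them fail with probability at most $\vartheta^G$, where $\vartheta<1$ depends only on $r$. Lemma~\ref{lem:drift} completes the proof.
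\end{proof}

\section{Correlations with sieve weights}\label{sec:key}

Let $B\le\log N$ and $z=\exp(B^{1/3})$. Let $0,t,u_1,\dots,u_s$ be distinct integers, and let $I$ be an interval such that $I$, $I+t$ and all $I+u_i$ lie in $[1,4N]$. We assume that
\begin{equation}\label{eq:generic}
 \begin{gathered}
 \text{every nonzero integer }\alpha_0t+\alpha_1u_1+\dots+\alpha_su_s
 \text{ with }\alpha_i\in\Z,\ |\alpha_i|\le e^{\sqrt B},\\
 \text{has at most }B^3\text{ distinct prime factors up to }e^B.
 \end{gathered}
\end{equation}
A \emph{sieve weight of level $N^\eta$} is a function
\begin{equation}\label{eq:W}
 W(n)=\sum_{e_1\cdots e_s\le N^\eta}\lambda_{\mathbf e}\prod_{i=1}^s\one_{e_i\mid n+u_i},
 \qquad\text{with mean}\qquad
 \oW=\sum_{\mathbf e}\frac{\lambda_{\mathbf e}}{e_1\cdots e_s},
\end{equation}
such that $W\ge0$ and $\oW\ge0$. Here the $e_i$ are squarefree and composed of primes in $(z,e^B]$, and the real coefficients satisfy $|\lambda_{\mathbf e}|\le\prod_i\tau(e_i)$.

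\begin{proposition}\label{prop:key}
For fixed $s,A\ge1$ there are $\eta,\kappa>0$ such that the following holds for all sufficiently large $B\le\log N$. Assume \eqref{eq:generic}. Let $W$ be a sieve weight of level $N^\eta$, let $V(n)\in[0,1]$ be a function of $((n+u_i)^\flat)_{i\le s}$, and let $|\psi|,|\psi'|\le1$. Then
\[
 \sum_{n\in I}V(n)\big(W(n)-\oW\big)\psi(\Omega(n))\psi'(\Omega(n+t))
 \ll_{s,A}B^{-\kappa}\,\oW\sum_{n\in I}V(n)+B^{-A}N.
\]
\end{proposition}

The proof occupies this section. We write $W_0=W-\oW$. An integer $r>10$, depending only on $s$ and $A$, will be chosen at the end. We put $\eta=2^{-r-3}$ and take $B$ large in terms of $r$. Implied constants may depend on $r$. We will say explicitly which exponents do not.

\subsection{Comparison with independent variables}

\begin{lemma}\label{lem:compare}
Let $\cX$ be as in Lemma~\ref{lem:kub}(i). Let $n_v=(Z+\xi_v)/d_v$ be at most $2^{r+1}$ forms that are integers on $\cX$, where each $d_v$ is a ratio of $z$-smooth positive integers. Put $\rho_{v,i}=\xi_v+d_vu_i$. Suppose that the numerator of each nonzero difference of two $\rho_{v,i}$ has at most $B^3$ distinct prime factors up to $e^B$.

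For each prime $p\in(z,e^B]$ and each distinct value $\rho$ among the $\rho_{v,i}$, take an independent Bernoulli variable $\chi_{p,\rho}$ of mean $1/p$. Obtain $\mathbf W_v$ from $W_0$ by replacing $\one_{e_i\mid n+u_i}$ with $\prod_{p\mid e_i}\chi_{p,\rho_{v,i}}$. Then $\E\mathbf W_v=0$, $\E\mathbf W_v^2\le B^{8s}$, and
\[
 \sum_{Z\in\cX}\prod_vW_0(n_v)
 =|\cX|\Big(\E\prod_v\mathbf W_v+O\big(e^{-B^{1/5}}\big)\Big)+O(N^{4/5}).
\]
\end{lemma}

\begin{proof}
For fixed $v$ the $\rho_{v,i}$ are distinct, so $\E\mathbf W_v=0$. The sum in \eqref{eq:W}, taken with absolute values, is at most $\prod_i3^{\omega_i}$, where $\omega_i$ counts the primes in $(z,e^B]$ dividing $n+u_i$. These primes have reciprocal sum at most $\log B$. This gives $\E\mathbf W_v^2\le B^{8s}$. By H\"older's inequality it also shows that every fixed moment of $\prod_i3^{\omega_i}$ is $B^{O(1)}$. This holds for the independent variables, and also when $n$ is uniform modulo the product of these primes.

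Expand $\prod_vW_0(n_v)$. For $p>z$, the condition $p\mid n_v+u_i$ means $Z\equiv-\rho_{v,i}\pmod p$. So each term vanishes or restricts $Z$ to one class to a modulus with no prime factor up to $z$. The coefficients have total absolute value at most $N^{2^{r+1}\eta+o(1)}=N^{1/4+o(1)}$. By Lemma~\ref{lem:kub}(i), our sum equals $|\cX|$ times the mean over all residues of $Z$, with an error $O(\ve_NB^{O(1)}|\cX|+N^{4/5})$.

If the distinct values $\rho$ remain distinct modulo $p$, then the law of $(\one_{Z\equiv-\rho\ (p)})_\rho$ is within $O(p^{-2})$ of that of $(\chi_{p,\rho})_\rho$ in total variation. For the $O(B^3)$ other primes the distance is $O(1/p)$. The two models can therefore be coupled to agree outside an event of probability $O(B^3/z)$. By Cauchy--Schwarz the two expectations differ by $O(B^{O(1)}z^{-1/2})$. Both errors are acceptable, since $B\le\log N$.
\end{proof}

\subsection{Typical integers}

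Put $D_i=B^{C_0^{-i}/3}$. For $0\le i\le11$, let $\cP_i$ be the set of primes with $D_{i+1}<\lceil\log p\rceil\le D_i$ that divide no difference of two of $0,t,u_1,\dots,u_s$. Their union $\cP$ consists of primes up to $z$, and $\min\cP$ exceeds any fixed power of $B$. A \emph{$\cP$-number} is a positive integer composed of primes in $\cP$. The sum of the reciprocals of all $\cP$-numbers is $O(B^{1/3})$.

Write $m_{\cP}$ and $m_{(i)}$ for the largest divisors of $m$ composed of primes in $\cP$ and in $\cP_i$, and put $m_{(i,10)}=m_{(i)}m_{(i+1)}\cdots m_{(10)}$. Define
\[
 \bA_i(n)=\{\lceil\log p\rceil:p\mid n_{(i)}\}\cup\{-\lceil\log p\rceil:p\mid(n+t)_{(i)}\}.
\]
Let $c_1=C_0^{-11}/10$, which is an absolute constant. We call $n$ \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] For $m=n$ and $m=n+t$, we have $\Omega(m_{\cP})\le\log B$ and $\Omega(m_{(11)})\ge c_1\log B$.
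\item[(T2)] For $0\le i\le9$, the set $\Sigma(\bA_i(n))$ contains every integer in $[-D_{i+1}^2,D_{i+1}^2]$.
\item[(T3)] For some power of two $Y\in[D_{11}^2,D_{10}]$, we have $\bA_{10}(n)^+\in\mathcal F(Y)$, and $n+t$ has prime factors $q_i\in\cP_{10}$ with
\[
 |\log q_i-15\cdot2^{i-10}Y|\le Y/(4r)\qquad(10\le i<r).
\]
\end{enumerate}
The \emph{pattern} of $n$ is the tuple $(n^\flat,(n+t)^\flat,(n+u_1)^\flat,\dots,(n+u_s)^\flat)$. It determines $V(n)$ and whether $n$ is typical. We choose $Y$ and the $q_i$ as functions of the pattern. A pattern is \emph{small} if its entries are at most $N_1$. There are $N^{o(1)}$ small patterns.

\begin{lemma}\label{lem:atypical}
The sum of $V(n)|W_0(n)|$ over the $n\in I$ that are not typical, or whose pattern is not small, is $O(B^{-\kappa}\oW\sum_{n\in I}V(n)+B^{-A}N)$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
The bound $W\le\prod_i3^{\omega_i}$ and H\"older's inequality give $\sum_{n\in I}W_0(n)^2\le NB^{O(1)}$. By \eqref{eq:smooth} and Cauchy--Schwarz, the patterns that are not small contribute $O(B^{-A}N)$.

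We have $|W_0|\le W_0+2\oW$. Apply Lemma~\ref{lem:compare} with the single form $n_1=Z$ to each small pattern, and then apply Lemma~\ref{lem:kub}(ii). The remaining contribution is at most
\begin{equation}\label{eq:atyp}
 2\oW|I|\,\E\big(V(\mathbf n)\one_{\mathbf n\text{ not typical}}\big)+O(B^{-A}N).
\end{equation}
For $p\in\cP$ the $s+2$ shifts are distinct modulo $p$. So their $p$-adic valuations can be made independent at a cost $O(p^{-2})$ in total variation. The total cost is $O(1/\min\cP)$, and in the new model typicality is independent of $V$.

By \eqref{eq:generic}, only $O(B^3)$ primes were excluded from $\cP$. The prime number theorem then shows that the primes of $\cP$ with $\lceil\log p\rceil=x$ have reciprocal sum $(1+o(1))/x$ for $D_{12}<x\le D_0$. Thus Proposition~\ref{prop:cover} applies to each $\bA_i$, and (T2) and (T3) fail with probability $O(B^{-\kappa})$. Also $\sum_{p\in\cP}1/p\le\frac13\log B$ and $\sum_{p\in\cP_{11}}1/p\ge3c_1\log B$. So the same bound holds for (T1), by the exponential Markov inequality. We insert this in \eqref{eq:atyp} and use Lemma~\ref{lem:kub}(ii) once more to replace $|I|\E V(\mathbf n)$ by $\sum_{n\in I}V(n)$.
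\end{proof}

Divide the typical $n\in I$ with small pattern into at most $B$ classes, according to the values of $Y$, $\Omega(n_{\cP})$ and $\Omega((n+t)_{\cP})$. Fix one class $\cS$. On $\cS$ we can write $\psi(\Omega(n))=\phi_0(n)$ and $\psi'(\Omega(n+t))=\phi_0'(n+t)$, where $\phi_0,\phi_0'$ are $1$-bounded functions on $\N$ that are invariant under multiplication by $\cP$-numbers. It remains to prove that
\begin{equation}\label{eq:goal}
 S_0:=\sum_{n\in\cS}V(n)W_0(n)\phi_0(n)\phi_0'(n+t)
 \quad\text{satisfies}\quad |S_0|<B^{-A-1}N.
\end{equation}

We record two consequences of typicality. They follow from (T1), (T2) and Proposition~\ref{prop:cover}(a), since each prime contributes a rounding error less than $1$.
\begin{enumerate}
\item[(D1)] If $n\in\cS$, $i\le9$ and $|\xi|\le D_{i+1}^2$, then there are $\alpha\mid n_{(i)}$ and $c\mid(n+t)_{(i)}$ with $|\log(\alpha/c)-\xi|\le11\log B$.
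\item[(D2)] If $F$ is a product of ten numbers of the form $n_{(10)}$ with $n\in\cS$, and $14Y\le\xi\le16Y$, then there is $e\mid F$ with $|\log e-\xi|\le11\log B$.
\end{enumerate}

\subsection{Construction of paths}

A \emph{path} $\gamma$ with $M$ edges consists of integers $n_1,\dots,n_M\in\cS$, an ordering $(y_v,y_v')$ of each pair $\{n_v,n_v+t\}$, and ratios $d_1,\dots,d_M$ of $\cP$-numbers, such that
\begin{equation}\label{eq:path}
 d_vy_v'=d_{v+1}y_{v+1}\qquad(1\le v<M).
\end{equation}
Its \emph{endpoints} are $Z=d_1y_1$ and $Z'=d_My_M'$. Its \emph{weight} is $\wt(\gamma)=\prod_vV(n_v)W_0(n_v)$, and its \emph{type} is the list of the patterns of $n_1,\dots,n_M$.

Let $T_i=B^{\tau_i}$, where the exponents $\tau_i\ge0$ do not depend on $B$ and are chosen in \eqref{eq:tau} below. Put $R_0=1$ and $R_{i+1}=R_iT_iB^{23}$. For $0\le i\le r$ we construct a set $\Gamma_i$ of paths with $2^i$ edges. Their endpoints will be positive integers such that, for an integer $j$,
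\begin{gather}
 Z,Z'\le4NR_i,\qquad Z'-Z=jt,\qquad 0<|j|\le R_i,\label{eq:inv1}\\
 \Omega(Z_{\cP}),\ \Omega(Z'_{\cP})\le2^i\log B,\qquad
 Z_{(11)}=\prod_v(y_v)_{(11)},\qquad Z'_{(11)}=\prod_v(y_v')_{(11)}.\label{eq:inv2}
\end{gather}
No prime of $\cP$ divides $jt$. Hence \emph{no prime of $\cP$ divides both endpoints}.

For $i<r$, each $\gamma\in\Gamma_i$ will be given a \emph{splitting}. This is a pair $(a,c)$ of $\cP$-numbers, depending only on the type of $\gamma$, with
\begin{equation}\label{eq:split}
 a\mid Z,\qquad c\mid Z',\qquad a_{(11)}=Z_{(11)},\qquad c_{(11)}=1,\qquad T_i\le a/c\le T_iB^{22}.
\end{equation}

Let $\Gamma_0$ consist of the single edges $(n,n+t)$ with $n\in\cS$ and $d_1=1$. Suppose that $\Gamma_i$ and its splittings are defined. Consider the ordered pairs $\gamma,\tilde\gamma\in\Gamma_i$ with
\begin{equation}\label{eq:match}
 Z/a=\tilde Z/\tilde a,\qquad c=\tilde c,\qquad (a,j)\ne(\tilde a,\tilde j),
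\end{equation}
where a tilde marks the data of $\tilde\gamma$. Reverse $\gamma$ and multiply its numbers $d_v$ by $\tilde a/c$. Then append $\tilde\gamma$, with its numbers $\tilde d_v$ multiplied by $a/c$. Since $\tilde aZ=a\tilde Z$, the result is a path. These paths form $\Gamma_{i+1}$, and each determines its pair $(\gamma,\tilde\gamma)$. The new data are
\begin{equation}\label{eq:glue}
 Z_+=\tilde aZ'/c,\qquad Z_+'=a\tilde Z'/c,\qquad cj_+=a\tilde j-\tilde aj.
\end{equation}
The new endpoints are integers. As $(c,t)=1$, so is $j_+$. If $j_+=0$, then comparing $\cP$-parts in $a\tilde j=\tilde aj$ gives $(a,j)=(\tilde a,\tilde j)$, which is excluded. The rest of \eqref{eq:inv1} and \eqref{eq:inv2} follows at once from \eqref{eq:split} and \eqref{eq:glue}.

By induction, the type of $\gamma\in\Gamma_i$ determines the orderings and the $d_v$. Hence it determines $j$, $Z_{\cP}$, $Z'_{\cP}$ and the numbers
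\[
 \xi_v=d_vn_v-Z.
\]
Indeed, by \eqref{eq:path}, each $\xi_v$ is $t$ times a sum of terms $\pm d_{v'}$. Conversely, fix a type that occurs in $\Gamma_i$, and let $Z$ be a rational number for which the numbers $(Z+\xi_v)/d_v$ are integers in $I$ with the prescribed patterns. Then they form a path in $\Gamma_i$ that starts at $Z$. To see this, note that both halves lie in $\Gamma_{i-1}$ by induction, after undoing the reversal and the scaling. The first condition in \eqref{eq:match} is an instance of \eqref{eq:path}, which holds identically in $Z$. The other two depend only on the type.

It remains to define the splittings. All choices are made by a fixed rule from the type. Write $n^*=n_M$ for the integer of the last edge. In \eqref{eq:glue}, the new path inherits its last edge from $\tilde\gamma$.

\medskip\noindent\emph{The first ten steps.}
For $i\le10$ we maintain the relations
\begin{equation}\label{eq:phase1}
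 n^*_{(i,10)}\mid Z,\qquad F\mid Z,\qquad (n^*+t)_{(i,10)}F'\mid Z',
\end{equation}
where each of $F,F'$ is a product of $i$ numbers of the form $n_{(10)}$ with $n\in\cS$. They hold for $i=0$. For $i\le9$, put
\[
 \xi=\log(T_iB^{11})-\log\big(n^*_{(i+1,10)}Z_{(11)}\big).
\]
Then $|\xi|\ll D_{i+1}\log B$. So (D1) applies to $n^*$ and supplies $\alpha$ and $c$. With $a=\alpha\,n^*_{(i+1,10)}Z_{(11)}$, the pair $(a,c)$ satisfies \eqref{eq:split}. Since $c$ is composed of primes in $\cP_i$, \eqref{eq:glue} shows that \eqref{eq:phase1} persists, with $F_+=\tilde n^*_{(10)}F'$ and $F_+'=n^*_{(10)}\tilde F'$.

\medskip\noindent\emph{The later steps.}
For $i\ge10$ we maintain $\cP$-numbers $P,P'$ and two products $F,F'$ as in (D2), such that
\begin{equation}\label{eq:phase2}
 \begin{gathered}
 PF\mid Z,\qquad P'F'q_iq_{i+1}\cdots q_{r-1}\mid Z',\qquad
 P_{(11)}=Z_{(11)},\qquad P'_{(11)}=Z'_{(11)},\\
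 \log P\text{ and }\log P'\text{ are within }(i-9)Y/(2r)\text{ of }15(2^{i-10}-1)Y.
 \end{gathered}
\end{equation}
Here the primes $q_i,\dots,q_{r-1}$ are those attached to $n^*$ in (T3). For $i=10$, take $P=Z_{(11)}$ and $P'=Z'_{(11)}$, and use \eqref{eq:phase1}. The last condition holds because $\log P,\log P'\le2^{10}D_{11}\log B$, while $Y\ge D_{11}^2$.

For $10\le i<r$, the number $\xi=\log(q_iT_iB^{11}/P)$ lies in $[14Y,16Y]$. Take $e\mid F$ from (D2), and put
\[
 a=Pe,\qquad c=q_i.
\]
Then \eqref{eq:split} holds, and $\log a$ is within $Y/(2r)$ of $15\cdot2^{i-10}Y$. By \eqref{eq:glue}, the relations \eqref{eq:phase2} persist with
\begin{equation}\label{eq:P}
 P_+=\tilde aP',\qquad P_+'=a\tilde P',\qquad F_+=F',\qquad F_+'=\tilde F'.
\end{equation}
This completes the construction. Note that $\Gamma_i$ involves only the exponents $\tau_0,\dots,\tau_{i-1}$.

\subsection{Counting the paths}

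\begin{lemma}\label{lem:count}
At most $B^{O(1)}$ paths in $\Gamma_i$ have given endpoints. Moreover,
\[
 |\Gamma_i|\le NR_iB^{\theta_i2^i}.
\]
For $i\le10$, the exponent $\theta_i\ge0$ depends only on $\tau_0,\dots,\tau_{i-1}$. For $i\ge10$ we may take $\theta_i=\theta_{10}$.
\end{lemma}

\begin{proof}
Let $\mathsf m_i$ be the largest number of paths in $\Gamma_i$ with the same endpoints, so that $\mathsf m_0\le1$. Given $Z_+$ and $Z_+'$, choose $\cP$-numbers $\tilde a\mid Z_+$ and $a\mid Z_+'$, and choose $j,\tilde j$. Then \eqref{eq:glue} determines $c$ and the endpoints of both halves. By \eqref{eq:inv2},
\[
 \mathsf m_{i+1}\le B^{2^{i+2}}(2R_i)^2\mathsf m_i^2.
\]
So $\mathsf m_i$ is at most a power of $B$ whose exponent depends only on $i$ and $\tau_0,\dots,\tau_{i-1}$. For $i<10$ we now use $|\Gamma_i|\le8NR_i^2\mathsf m_i$.

Let $i\ge10$. A path in $\Gamma_i$ is built from $2^{i-10}$ members of $\Gamma_{10}$ along a binary tree. Record the triple $(j,P,P')$ for each of these members. Record also the number $e$ for each of the fewer than $2\cdot2^{i-10}$ nodes below the root. These records determine $j,P,P'$ at every node, and $a,c$ at every node below the root. Indeed, going up the tree, we have $a=Pe$ and \eqref{eq:P}. The identity $cj_+=a\tilde j-\tilde aj$ then determines both $c$ and $j_+$, because $c$ is the $\cP$-part of the right side.

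By \eqref{eq:P}, the product $PP'$ at the root equals the product of all the recorded numbers $P,P',e$. It is at most $N$, by \eqref{eq:inv2}. At the root, $P$ and $P'$ are coprime, $P\mid Z$ and $P'\mid Z+jt$. So there are at most $5NR_i/(PP')$ choices of $Z$. Each choice determines the endpoints at all nodes by \eqref{eq:glue}. Summing over the records gives
\[
 |\Gamma_i|\le5NR_i\big(2R_{10}B^4\mathsf m_{10}\big)^{2^{i-10}},
\]
which has the required form.
\end{proof}

\subsection{A second-moment estimate}

The \emph{marks} of the edge $v$ of a path are the $s$ numbers $d_v(n_v+u)$ with $u\in\{u_1,\dots,u_s\}$.

\begin{lemma}\label{lem:separate}
Two different edges of a path in $\Gamma_i$ have no mark in common.
\end{lemma}

\begin{proof}
Let $v<v'$. By (T1), some prime $p\in\cP_{11}$ divides $y_v'$. By \eqref{eq:inv2}, it divides $Z'$. So it does not divide $Z$, and hence it divides none of $y_1,\dots,y_M$. By \eqref{eq:path}, the $p$-adic valuations of $d_1,\dots,d_M$ are nondecreasing, and they increase strictly from $d_v$ to $d_{v+1}$. Also $p\nmid n_v+u$ for each $u\in\{u_1,\dots,u_s\}$, because $p$ divides $n_v$ or $n_v+t$ but divides neither $u$ nor $u-t$. So every mark of the edge $v$ has smaller $p$-adic valuation than every mark of the edge $v'$.
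\end{proof}

Give the paths in $\Gamma_r$ the trivial pair $a=c=1$. For $0\le i\le r$, define
\[
 Q_i=\sum_{Z,j,a,c}\Big(\sum_{\gamma\in\Gamma_i\text{ with these }Z,j,a,c}\wt(\gamma)\Big)^2.
\]

\begin{lemma}\label{lem:second}
We have $Q_i\le NR_iB^{(\theta_i+10s)2^i}$.
\end{lemma}

\begin{proof}
Put $M=2^i$. Expand the square and group the pairs $(\gamma,\gamma')$ according to their two types. There are $N^{o(1)}$ groups. In each group the factors $V(n_v)$ are constant. The pairs in a group correspond to the integers $Z$ for which $2M$ forms $(Z+\xi_v)/d_v$ lie in $I$ and have prescribed patterns. These $Z$ form a set $\cX$ as in Lemma~\ref{lem:kub}(i).

The numerators and denominators of the $d_v$ are at most $\exp(O(B^{1/3}\log B))$, by \eqref{eq:inv2}. So a difference of two marks, multiplied by a suitable $\cP$-number, has the form in \eqref{eq:generic}. Hence Lemma~\ref{lem:compare} applies. The marks are the numbers $Z+\rho$, where $\rho$ runs over the values in that lemma.

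Call a pair \emph{linked} if every edge of $\gamma'$ has a mark that is also a mark of $\gamma$. This depends only on the two types. If the pair is not linked, then by Lemma~\ref{lem:separate} one of the variables $\mathbf W_v$ is independent of all the others. The expectation of their product is then zero. In any case, Lemma~\ref{lem:separate} shows that the $M$ variables belonging to one path are independent. By Cauchy--Schwarz, the expectation is at most $B^{8sM}$ in absolute value.

For a given $\gamma$, there are at most $(2Ms^2)^M$ linked paths $\gamma'$. Indeed, suppose that the starting value $d_vy_v$ of an edge of $\gamma'$ is known, as it is for $v=1$. Choose the ordering of this edge, a shift $u\in\{u_1,\dots,u_s\}$, and the value of $d_v(n_v+u)$ among the $Ms$ marks of $\gamma$. Subtracting gives $d_vu$ or $d_v(u-t)$. Since $u\notin\{0,t\}$, this determines $d_v$, then $n_v$, and then the next starting value.

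By Lemma~\ref{lem:count}, the total number of pairs is at most $B^{O(1)}|\Gamma_i|$. Therefore
\[
 Q_i\le(2Ms^2)^MB^{8sM}|\Gamma_i|+O\big(e^{-B^{1/5}}B^{O(1)}|\Gamma_i|+N^{4/5+o(1)}\big),
\]
and the bound for $|\Gamma_i|$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Choose successively
\begin{equation}\label{eq:tau}
 \tau_i=(\theta_i+10s+2A+52)2^i\qquad(0\le i<r).
\end{equation}
By Lemma~\ref{lem:count} this is not circular, and $\theta_0,\dots,\theta_{10}$ depend only on $s$ and $A$. Consequently $R_r\le B^{C_12^r}$, where $C_1=C_1(s,A)$ does not depend on $r$.

Put $\phi_{i+1}=\phi_i'$ and $\phi_{i+1}'=\overline{\phi_i'}$, and define
\[
 S_i=\sum_{\gamma\in\Gamma_i}\wt(\gamma)\phi_i(Z)\phi_i'(Z'),\qquad \sigma_i=\frac{|S_i|}{NR_i}.
\]
For $i<r$, group the paths according to $(m,c)$, where $m=Z/a$. Then $\phi_i(Z)=\phi_i(m)$. Since $mc\le4NR_i/T_i$ and $c$ is a $\cP$-number, there are at most $BNR_i/T_i$ groups. Apply Cauchy--Schwarz over the groups and expand the square. The pairs with $(a,j)=(\tilde a,\tilde j)$ contribute at most $Q_i$. The other pairs are exactly those in \eqref{eq:match}. By \eqref{eq:glue} and the invariance of $\phi_i'$, they contribute $S_{i+1}$. Thus
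\[
 |S_i|^2\le\frac{BNR_i}{T_i}\big(|S_{i+1}|+Q_i\big).
\]
By Lemma~\ref{lem:second} and \eqref{eq:tau}, this becomes
\[
 \sigma_i^2\le B^{24}\sigma_{i+1}+B^{1-(2A+52)2^i}.
\]
Suppose that \eqref{eq:goal} fails, so that $\sigma_0\ge B^{-A-1}$. Induction then gives
\begin{equation}\label{eq:lower}
 \sigma_i\ge B^{25-(A+26)2^i}\qquad(0\le i\le r).
\end{equation}

On the other hand, few integers are endpoints of paths in $\Gamma_r$. Put $M=2^r$. By (T1) and \eqref{eq:inv2}, such an endpoint satisfies $\Omega(Z_{\cP})\ge c_1M\log B$. Also
\[
 \sum_{Z\le x}M^{\Omega(Z_{\cP})}\le x\prod_{p\in\cP}\Big(1-\frac Mp\Big)^{-1}\le xB^M.
\]
So at most $8NR_r^2B^{M-c_1M\log M}$ pairs $(Z,j)$ occur. Cauchy--Schwarz over these pairs and Lemma~\ref{lem:second} give
\[
 \sigma_r^2\le8B^{(C_1+1+\theta_{10}+10s-c_1\log M)M}.
\]
None of $c_1,C_1,\theta_{10}$ depends on $r$. We may therefore choose $r$ so that
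\[
 c_1r\log2>C_1+\theta_{10}+10s+2A+54.
\]
This contradicts \eqref{eq:lower} with $i=r$ and proves \eqref{eq:goal}. Together with Lemma~\ref{lem:atypical}, it proves the proposition.\qed

\section{Averaged independence}\label{sec:indep}

In this section implied constants depend only on $k$ and $\ba$.

\begin{proposition}\label{prop:block}
For every fixed finite nonempty set $\cH$ of positive integers,
\[
 \limsup_{N\to\infty}\ \sup_{H\in[N]}\ \sup_{\bh'\in[N]^{k-1}}
 \E_{0\le b<H}\,\E_{h\in\cH}\,\delta_N(b+h,\bh')
 \ll\frac{(\log2|\cH|)^{k+\ell}}{|\cH|^{1/2}}.
\]
\end{proposition}

We use Proposition~\ref{prop:key} with $A=\ell+2k+1$. Fix $\eta,\kappa\le1/3$ that are admissible for every $1\le s\le k+\ell$. Let $B_*$ be a constant that is large in terms of $k,\ba,\cH$, and put
\[
 K=\lceil10\log(2|\cH|)\rceil,\qquad B_j=(\log N)^{3^{-j}},\qquad z_j=e^{B_j}.
\]
Let $J$ be the least index with $B_J<B_*$. When $B=B_j$, the primes in \eqref{eq:W} are those in $(z_{j+1},z_j]$. Terms $o(1)$ may depend on $\cH$ and $B_*$, but they are uniform in $H$, $b$ and $\bh'$.

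\subsection{Regular translates}

Call $b$ \emph{regular} if, for every $1\le j<J$, each nonzero integer $\alpha b+\beta$ with $\alpha,\beta\in\Z$ and $|\alpha|,|\beta|\le\exp(2\sqrt{B_j})$ has at most $B_j^3$ distinct prime factors up to $z_j$.

\begin{lemma}\label{lem:regular}
For every $H\ge1$, the proportion of integers $0\le b<H$ that are not regular is $O(e^{-B_*/2})$.
\end{lemma}

\begin{proof}
Fix $B=B_j$. If $H\le e^{B^2}$ or $\alpha=0$, then $|\alpha b+\beta|\le e^{2B^2}$, and the condition holds. Otherwise, a failure gives a product $d$ of $\lfloor B\rfloor$ distinct primes up to $e^B$ with $d\mid\alpha b+\beta$ and $(d,\alpha)=1$. Since $d\le H$, the proportion of such $b$ is at most
\[
 \sum_d\frac2d\le\frac{2(2\log B)^{\lfloor B\rfloor}}{\lfloor B\rfloor!}\le e^{-B}.
\]
Sum over $\alpha$, $\beta$ and $j$.
\end{proof}

Fix a regular $b<N$ and $\bh'\in[N]^{k-1}$. Let $I=(2\sqrt N,N]$, and let $\cN$ be the set of $n\in I$ for which all $n+a_i$ are prime. The other $n\le N$ have total weight $o(N)$. Lemma~\ref{lem:FL}(i), with $z=N^{1/10}$ and $u=2$, gives
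\begin{equation}\label{eq:BT}
 \sum_{n\in\cN,\ d\mid n+g}w_{\ba}(n)\ll\frac Nd
\end{equation}
for every integer $g$ and every $d\le\sqrt N$ with no prime factor up to $z_1$. In particular, $\delta_N\le2C_{\ba}(N)\ll1$.

Let $g_1,\dots,g_m$ be the distinct values among $h_2,\dots,h_k$ that are not among the $a_i$. Put $\mathbf R(n)=(\Omega(n+g_i))_{i\le m}$. On $\cN$ this vector determines $\Omega(n+h_2),\dots,\Omega(n+h_k)$. Take the signs of the terms in the definition of $\delta_N$, subtract their $\opi_N$-mean in the first variable, and divide by $2$. We obtain real functions $\psi_h$ with
\begin{equation}\label{eq:meanzero}
 |\psi_h|\le1,\qquad \sum_r\opi_N(r)\psi_h(r,\br)=0\quad\text{for all }\br\in\Z_{\ge0}^m,
\end{equation}
such that
\[
 \delta_N(b+h,\bh')=\frac2N\sum_{n\in\cN}w_{\ba}(n)\psi_h(\Omega(n+b+h),\mathbf R(n))+o(1).
\]
For the at most $k+\ell$ values of $h$ for which $b+h$ is one of the $a_i$ or $g_i$, replace $\psi_h$ by zero. With $\Psi(n,\br)=\E_{h\in\cH}\psi_h(\Omega(n+b+h),\br)$, we get
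\begin{equation}\label{eq:dual}
 \E_{h\in\cH}\,\delta_N(b+h,\bh')
 =\frac2N\sum_{n\in\cN}w_{\ba}(n)\Psi(n,\mathbf R(n))+O(1/|\cH|)+o(1).
\end{equation}

Let $0\le j<J$ and $B=B_j$. Let $V$ and $W$ be as in Proposition~\ref{prop:key}, formed with the shifts $a_i$ if $j\ge1$, and with the shifts $a_i$ and $g_i$ if $j=0$. We claim that, for every $\br$,
\begin{equation}\label{eq:replace}
 \sum_{n\in I}V(n)W(n)\Psi(n,\br)^2
 =\oW\sum_{n\in I}V(n)\big(\Psi(n,\br)^2+O(B^{-\kappa})\big)+O(B^{-A}N).
\end{equation}
If there are no shifts, then $W=\oW$ and there is nothing to prove. Otherwise expand the square. For a term with $h\ne h'$, apply Proposition~\ref{prop:key} to the variable $n+b+h$, with $t=h'-h$. The $u_i$ are then the shifts minus $b+h$. For a term with $h=h'$, take $\psi=\psi_h(\cdot,\br)^2$, $\psi'=1$, and any $t\in[s+1]$ different from the $u_i$. For $j\ge1$, condition \eqref{eq:generic} holds because $b$ is regular and $B_*$ is large. For $j=0$, it holds because the integers in question are at most $N^2$ in absolute value. This proves \eqref{eq:replace}.

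For $1\le j\le J$, let $V_j$ be the indicator of the set of $n$ for which no $n+a_i$ has a prime factor up to $z_j$. Put
\[
 \cJ_j=\sup_{\br}\frac{B_j^\ell}N\sum_{n\in I}V_j(n)\Psi(n,\br)^2.
\]
Lemma~\ref{lem:FL}(i) gives
\begin{equation}\label{eq:Vmass}
 \sum_{n\in I}V_j(n)\ll NB_j^{-\ell},\qquad\text{and hence}\qquad \cJ_j\ll1.
\end{equation}

\subsection{Removing the large primes}

\begin{lemma}\label{lem:top}
We have
\[
 \Big(\frac1N\sum_{n\in\cN}w_{\ba}(n)\Psi(n,\mathbf R(n))\Big)^2
 \ll K^{\ell+2k}(\cJ_1+e^{-K})+o(1).
\]
\end{lemma}

\begin{proof}
Put $y=N^{\eta/(2K(k+\ell))}$, and let $\cQ$ be the set of primes in $(z_1,y]$. Let $\chi_p$, $p\in\cQ$, be independent Bernoulli variables of mean $1/p$, and let $\varpi(x)$ be the probability that their sum equals $x$. Since $\sum_{p\in\cQ}1/p\ge L/2$, the characteristic function of this sum is at most $\exp(-c\theta^2L)$ in absolute value for $|\theta|\le\pi$, with an absolute $c>0$. Fourier inversion and Mertens' theorem give
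\begin{equation}\label{eq:varpi}
 \varpi(x)\ll L^{-1/2},\qquad \varpi(0)\ll KB_1/\log N.
\end{equation}

We first discard some integers. Let $e_i(n)$ be the product of the primes of $\cQ$ that divide $n+g_i$. Expanding the $K$th power and using \eqref{eq:BT}, we find
\[
 \frac1N\sum_{n\in\cN}w_{\ba}(n)\Big(\frac{\log e_i(n)}{\log y}\Big)^K
 \ll\E\Big(\sum_{p\in\cQ}\chi_p\frac{\log p}{\log y}\Big)^K
 \le K!\prod_{p\in\cQ}\Big(1+\frac{2\log p}{p\log y}\Big)\ll K!.
\]
So the $n\in\cN$ with some $e_i(n)>y^K$ have total weight $O(NK!/K^K)=O(Ne^{-K/2})$. Those for which $p^2\mid n+g_i$ for some $i$ and some $p>z_1$ have weight $O(N(\log N)^\ell/z_1)=o(N)$. Let $\cN'$ be the rest of $\cN$. Here and below, $\flat$ refers to $z=z_1$. For $n\in\cN'$,
\begin{equation}\label{eq:decomp}
 \Omega(n+g_i)=\iota_i+\omega(e_i(n))+\Omega((n+g_i)^\flat),\qquad
 0\le\iota_i\le\frac{\log2N}{\log y}\ll K.
\end{equation}

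Next we construct majorants. Take $\lambda_d$ from Lemma~\ref{lem:FL}(ii) for the set $\cQ$, supported on $d\le y^K$. Define
\[
 \Theta_x(n)=\sum_{\substack{e\mid n,\ e\le y^K\\ \omega(e)=x}}\
 \sum_{\substack{d\mid n\\ (d,e)=1}}\lambda_d,
\]
where $e$ runs over squarefree products of primes in $\cQ$. Every inner sum is nonnegative. It equals $1$ when $e$ is the product of all primes of $\cQ$ that divide $n$. The mean of $\Theta_x$ is
\[
 \ll\sum_{\omega(e)=x}\frac1e\prod_{p\in\cQ,\ p\nmid e}\Big(1-\frac1p\Big)=\varpi(x).
\]
For integer vectors $\bx,\bx'\in[0,2\log N]^m$, put
\[
 W_{\bx}(n)=\prod_{i\le\ell}\Theta_0(n+a_i)\prod_{i\le m}\Theta_{x_i}(n+g_i),\qquad
 V_{\bx'}(n)=V_1(n)\prod_{i\le m}\one_{\Omega((n+g_i)^\flat)=x_i'}.
\]
Each $W_{\bx}$ is a sieve weight of level $y^{2K(\ell+m)}\le N^\eta$ for $B=\log N$. Its mean is $O(\varpi(0)^\ell\prod_i\varpi(x_i))$.

By Cauchy--Schwarz, \eqref{eq:BT} and \eqref{eq:decomp},
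\[
 \Big(\frac1N\sum_{n\in\cN'}w_{\ba}(n)\Psi(n,\mathbf R(n))\Big)^2
 \ll\frac{(\log N)^\ell}N\sum_{\boldsymbol\iota,\bx,\bx'}\ \sum_{n\in I}
 V_{\bx'}(n)W_{\bx}(n)\Psi(n,\boldsymbol\iota+\bx+\bx')^2.
\]
Apply \eqref{eq:replace} with $j=0$. By \eqref{eq:Vmass}, \eqref{eq:varpi} and the choice of $A$, its error terms contribute $o(1)$. So the last expression is
\begin{equation}\label{eq:aftertop}
 \ll\frac{K^\ell B_1^\ell}N\sum_{\boldsymbol\iota,\bx,\bx'}\ \prod_{i\le m}\varpi(x_i)
 \sum_{n\in I}V_{\bx'}(n)\Psi(n,\br)^2+o(1),
 \qquad \br=\boldsymbol\iota+\bx+\bx'.
\end{equation}
Consider the terms with $|r_i-L|\le K\sqrt L$ for all $i$. There are $O(K^{2m}L^{m/2})$ choices of $(\boldsymbol\iota,\br)$. For each, use \eqref{eq:varpi} and $\sum_{\bx'}V_{\bx'}\le V_1$. These terms contribute $O(K^{\ell+2m}\cJ_1)$.

In the other terms, use $\Psi^2\le1$ and pass to the Haar model by Lemma~\ref{lem:kub}(ii). The event $V_1(\mathbf n)=1$ has probability $O(B_1^{-\ell})$. If this probability is positive, condition on the event. The valuations $v_p(\mathbf n+g_i)$, $p\le z_1$, are still independent. They vanish for $p\mid\prod_{i'}(g_i-a_{i'})$, and these primes have reciprocal sum $O(\log L)$. For the other primes and $v\ge1$, the valuation is at least $v$ with probability $p^{1-v}/(p-\varrho(p))$, where $\varrho(p)\le\ell$ is the number of classes occupied by $\ba$. Let $x_i$ have law $\varpi$, independently of $\mathbf n$, and put $\zeta=\exp(\pm1/\sqrt L)$. For fixed $\boldsymbol\iota$ and large $N$ we obtain
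\[
 \E\,\zeta^{r_i-L}\ll\zeta^{-L}\exp\big((\zeta-1)(L+O(\log L))\big)\ll1.
\]
Thus $|r_i-L|>K\sqrt L$ has conditional probability $O(e^{-K})$. The remaining terms of \eqref{eq:aftertop} therefore contribute $O(K^{\ell+m}e^{-K})+o(1)$.
\end{proof}

\subsection{Removing the small primes}

\begin{lemma}\label{lem:descent}
We have $\cJ_1\ll|\cH|^{-1}+B_*^{-\kappa}+o(1)$.
\end{lemma}

\begin{proof}
Let $1\le j<J$. Take $\lambda_d$ from Lemma~\ref{lem:FL}(ii) for the primes in $(z_{j+1},z_j]$, with $u=B_j$, and put $W(n)=\prod_{i\le\ell}\sum_{d\mid n+a_i}\lambda_d$. Its level is $\exp(\ell B_j^2)\le N^\eta$. We have $V_j\le V_{j+1}W$, and Mertens' theorem gives
\[
 \oW\le(B_{j+1}/B_j)^\ell\big(1+O(1/B_{j+1})\big).
\]
By \eqref{eq:replace} and \eqref{eq:Vmass}, it follows that $\cJ_j\le\cJ_{j+1}+O(B_j^{-\kappa})$. Since $B_{j-1}=B_j^3$ and $B_{J-1}\ge B_*$, summing over $j$ yields
\[
 \cJ_1\le\cJ_J+O(B_*^{-\kappa}).
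\]
The function $V_J$ is periodic, with period dividing the fixed number $\prod_{p\le\exp(B_*)}p$. Expand the square in $\cJ_J$. The terms with $h\ne h'$ contribute $o(1)$, by \eqref{eq:meanzero} and Lemma~\ref{lem:two}. The terms with $h=h'$ contribute $O(1/|\cH|)$, by \eqref{eq:Vmass}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
For regular $b$, combining \eqref{eq:dual} with Lemmas~\ref{lem:top} and~\ref{lem:descent} gives
\[
 \E_{h\in\cH}\,\delta_N(b+h,\bh')\ll K^{k+\ell}\big(|\cH|^{-1}+B_*^{-\kappa}\big)^{1/2}+o(1).
\]
By Lemma~\ref{lem:regular} and the bound $\delta_N\ll1$, the other $b$ contribute $O(e^{-B_*/2})$ to the average. Let $N\to\infty$ and then $B_*\to\infty$.
\end{proof}

\section{Proof of Theorems~\ref{thm:range}--\ref{thm:indep} and Corollary~\ref{cor:CR}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
(i) Fix $H_1\ge1$. Since $\delta_N\ll1$,
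\[
 \E_{h_1\in[H]}\,\delta_N(h_1,\bh')
 =\E_{0\le b<H}\,\E_{h\in[H_1]}\,\delta_N(b+h,\bh')+O(H_1/H).
\]
Apply Proposition~\ref{prop:block} with $\cH=[H_1]$. Then let $N\to\infty$, and afterwards let $H_1\to\infty$.

(ii) The set $[H]$ has finitely many subsets. Apply Proposition~\ref{prop:block} to each nonempty subset $\cH$, with the single translate $b=0$. For large $N$ we get, simultaneously for all $\cH$ and all $\bh'$,
\[
 \E_{h\in\cH}\,\delta_N(h,\bh')\ll|\cH|^{-1/2}(\log2|\cH|)^{k+\ell}.
\]
If the exceptional set is nonempty, take it as $\cH$. The left side then exceeds $\ve$, and the stated bound for $|\cH|$ follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:range} and~\ref{thm:bounded}]
Put $S_{\bh'}(n)=\sum_{j\ge2}\Omega(n+h_j)$. By the definition of $\delta_N$, for every $x\in X$,
\[
 \Big|A^{\rm wt}_{N,\bh}f(x)-\frac1N\sum_{n\le N}w_{\ba}(n)
 \sum_r\opi_N(r)f\big(T^rT^{S_{\bh'}(n)}x\big)\Big|\le\|f\|_\infty\,\delta_N(\bh).
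\]
By Lemma~\ref{lem:BR}, the sum over $r$ equals $\nu(f)+o(1)$, uniformly in $n$, $\bh'$ and $x$. Hence
\[
 \mathcal E^{\rm wt}_N(f;\bh)\le\|f\|_\infty\,\delta_N(\bh)+o(1)
\]
uniformly in $\bh$. Both theorems now follow from Theorem~\ref{thm:indep} for the weighted averages. For Theorem~\ref{thm:range}, choose $H(N)$ to attain the supremum in \eqref{eq:main}. For Theorem~\ref{thm:bounded}, use $\ve/2$ in place of $\ve$.

The integer averages are the case $\ell=0$. The prime averages follow from the case $\ell=1$, $a_1=0$, since the prime number theorem gives
\[
 \sum_{n\le N}\Big|\frac{\Lambda(n)}N-\frac{\one_{n\text{ prime}}}{\pi(N)}\Big|=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CR}]
Replace the factors $\one_{\Omega(n+h_j)=r_j}$ by $\opi_N(r_j)$ one at a time, in the order $j=1,\dots,k$. This gives
\[
 \Delta_N(\bh)\le\sum_{j=1}^k\delta_N(h_j,h_{j+1},\dots,h_k).
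\]
Apply Theorem~\ref{thm:indep} to the $j$th term in the variable $h_j$. For the second assertion, use $\min(\ve/k,1/2)$ in place of $\ve$.
\end{proof}

\section{Some problems}\label{sec:problems}

Theorem~\ref{thm:indep} bounds the number of exceptional shifts but does not locate them, and they may vary with $N$. One expects that only coincidences between shifts are exceptional.

\begin{conjecture}\label{conj}
For fixed $\bh$ with $h_1\notin\{h_2,\dots,h_k,a_1,\dots,a_\ell\}$, we have $\delta_N(\bh)\to0$.
\end{conjecture}

For $\ell=0$ this contains the conjectures of Chowla and of Charamaras and Richter. Our argument does not reach it, because the Cauchy--Schwarz step in Lemma~\ref{lem:top} leaves a diagonal term of size $1/|\cH|$.

A more modest problem is to let $H$ be as large as $N$ in Theorem~\ref{thm:bounded}. Our proof keeps $H$ fixed because Theorem~\ref{thm:WY} concerns fixed linear forms, and because \eqref{eq:generic} is verified at the lower scales only for most translates of a fixed set.

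\end{document}
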